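\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Zero inertia limits of aggregation models from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fetecau and Sun that measure solutions of a kinetic aggregation model converge, as the inertia $\Eps$ vanishes, to the solution of the first-order aggregation equation. The time integral of the velocity error along characteristics obeys one linear differential inequality. This inequality yields at once the convergence of the macroscopic densities, of the characteristic paths and of the kinetic densities, with the optimal rate $\Eps$ outside an initial layer.
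\end{abstract}

\section{Introduction}
\label{sect:intro}

This note concerns the passage from second-order to first-order descriptions of swarming. A standard first-order model for a population density $\rho(t,x)$ in $\Rd$ is the aggregation equation \cite{MK,TBL}
\begin{equation}
\label{eq:aggre}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u=-\nabla K\ast\rho,
\end{equation}
in which the potential $K$ encodes attraction and repulsion. Individuals in this model respond to each other without delay. If they are given a small inertia $\Eps>0$, as in \cite{BV}, then a group of $N$ of them moves according to
\begin{equation}
\label{eq:particles}
\frac{dx_i}{dt}=v_i,\qquad \Eps\frac{dv_i}{dt}=-v_i-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j).
\end{equation}
The corresponding equation for a phase space density $f_\Eps(t,x,v)$ with first marginal $\rho_\Eps$ is
\begin{equation}
\label{eq:kinetic}
\partial_tf_\Eps+v\cdot\nabla_xf_\Eps=\frac1\Eps\nabla_v\cdot\bigl((v+\nabla K\ast\rho_\Eps)f_\Eps\bigr),\qquad f_\Eps|_{t=0}=f_0.
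\end{equation}

Fetecau and Sun \cite[Theorems 5.1--5.3]{FS} proved that $\rho_\Eps$ converges as $\Eps\to0$ to the unique weak solution $\rho$ of \eqref{eq:aggre}, that the characteristic paths converge, and that $f_\Eps$ tends to $\rho\,\delta(v-u)$.\footnote{Statements from \cite{FS} are numbered as in the arXiv version of October 2014.} Their proof derives uniform support and moment bounds, transfers the latter from smooth to measure solutions by mollification, extracts limits by compactness, and treats the paths with Tikhonov's theorem \cite{Tikhonov}. Our purpose is to prove all three statements, under the same hypotheses, by one elementary estimate (see Proposition \ref{prop:main} and Theorems \ref{thm:macro} and \ref{thm:paths}).

Limits of this type have a considerable literature. An earlier study for Vlasov equations with friction is due to Jabin \cite{Jabin}, and the scheme of \cite{FS} was extended to alignment in \cite{FST} and to several species in \cite{CFI}. Carrillo and Choi obtained rates, first through an intermediate Euler system \cite{CC20}, and then, for particles and sufficiently strong damping, by coupling a modulated kinetic energy with the bounded Lipschitz distance \cite{CC21}. In the presence of noise, Choi and Tse \cite{CT} use Kramers' change of variable, which here reads $x+\Eps v$. Huang \cite{Huang} integrates the characteristic equations twice and applies Gronwall's lemma to the positions, in the spirit of Nelson \cite[Chapter 10]{Nelson}. For the finite-dimensional inertial Kuramoto model, Cho, Dong, Ha and Ryoo \cite{CDHR} prove position and velocity bounds of the same shape as ours. These last works are the closest to the present one, and we claim no novelty for the rate.

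The shortest earlier route that we know to the results of \cite{FS} is to drop the noise in \cite{Huang} or \cite{CT}. One then transforms the equation so as to eliminate the velocity, estimates the positions, and has to supply a second estimate to recover the velocities. We estimate only the velocities. The position error is the time integral of the velocity error, so the velocity equation by itself closes into the scalar inequality
\[
H'\le Ae^{-t/\Eps}+\Lambda H,\qquad H(0)=O(\Eps),
\]
where $H$ bounds the position error and $H'$ is the velocity error. No transformation and no second estimate are needed, and neither is an a priori bound on $f_\Eps$, a regularization or a compactness argument. Two ideas are borrowed. Comparing measures through characteristics with a common label goes back to Dobrushin \cite{Dobrushin}. Viewing the first-order solution as a solution of the second-order model with an $O(\Eps)$ source is the starting point of the modulated energy argument in \cite{CC21}.

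As in \cite{FS}, we assume throughout that $\nabla K\in W^{1,\infty}(\Rd)$ and that $f_0$ is a compactly supported probability measure on $\R^{2d}$. We write $\rho_0$ for its first marginal, $M=\sup|\nabla K|$, and $L$ for the Lipschitz constant of $\nabla K$.

The note is arranged as follows. Section \ref{sect:ode} proves the estimate for an ODE that includes \eqref{eq:particles}. Section \ref{sect:kinetic} recognizes \eqref{eq:kinetic} as an instance of this ODE, and Section \ref{sect:conv} reads off the convergence theorems.

\section{The limit $\Eps\to0$ for a general ODE model}
\label{sect:ode}

Let $S$ be a compact metric space of labels, and let $\B=C(S;\Rd)$ with the maximum norm $\norm{\cdot}$. Suppose that $F:\B\to\B$ satisfies
\begin{equation}
\label{eq:hyp}
\norm{F(Y)}\le M,\qquad \norm{F(Y)-F(Z)}\le\Lambda\norm{Y-Z}\qquad\text{for all }Y,Z\in\B.
\end{equation}
Given $\mathbf x_0,\mathbf v_0\in\B$, we compare the two problems
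\begin{align}
X_\Eps'&=V_\Eps, & \Eps V_\Eps'+V_\Eps&=F(X_\Eps), & (X_\Eps,V_\Eps)(0)&=(\mathbf x_0,\mathbf v_0),\label{eq:second}\\
X'&=V, & V&=F(X), & X(0)&=\mathbf x_0.\label{eq:first}
\end{align}
Each has a unique solution on $[0,\infty)$, by the Picard--Lindel\"of theorem for globally Lipschitz fields on a Banach space.

\begin{Proposition}[Main estimate]
\label{prop:main}
Let $A=\norm{\mathbf v_0-F(\mathbf x_0)}$. For all $\Eps>0$ and $t\ge0$,
\begin{align}
\norm{X_\Eps(t)-X(t)}&\le(A+M)\,\Eps\,e^{\Lambda t},\label{eq:estX}\\
\norm{V_\Eps(t)-V(t)}&\le Ae^{-t/\Eps}+\Lambda(A+M)\,\Eps\,e^{\Lambda t}.\label{eq:estV}
\end{align}
\end{Proposition}

\begin{proof}
Set
\[
w=V_\Eps-V,\qquad H(t)=M\Eps+\int_0^t\norm{w(s)}\dd s,
\]
so that $\norm{X_\Eps-X}\le H-M\Eps$. By \eqref{eq:hyp}, $V=F(X)$ is $\Lambda M$-Lipschitz in time. Hence, at each fixed label, $w$ is a locally Lipschitz function of $t$, and for almost every $t$,
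\[
|\Eps w'+w|=|F(X_\Eps)-F(X)-\Eps V'|\le\Lambda(H-M\Eps)+\Eps\Lambda M=\Lambda H.
\]
Use the integrating factor $e^{t/\Eps}$ and take the maximum over the labels. Since $H$ is nondecreasing,
\begin{equation}
\label{eq:key}
H'(t)=\norm{w(t)}\le Ae^{-t/\Eps}+\frac1\Eps\int_0^te^{(s-t)/\Eps}\Lambda H(s)\dd s\le Ae^{-t/\Eps}+\Lambda H(t).
\end{equation}
Thus $(e^{-\Lambda t}H)'\le Ae^{-t/\Eps}$, and so $H(t)\le(M+A)\Eps e^{\Lambda t}$. This gives \eqref{eq:estX} and, by \eqref{eq:key}, also \eqref{eq:estV}.
\end{proof}

\begin{rmk}
The particle model \eqref{eq:particles} is the case $S=\{1,\dots,N\}$, $F(Y)_i=-\frac1N\sum_{j\ne i}\nabla K(Y_i-Y_j)$, $\Lambda=2L$. Its zero inertia limit therefore holds with constants independent of $N$.
\end{rmk}

\section{Kinetic model and its Lagrangian form}
\label{sect:kinetic}

\paragraph{Measure solutions.}
We write $\PP(\R^k)$ for the Borel probability measures on $\R^k$, $\PP_1(\R^k)$ for those with finite first moment, $W_1$ for the $1$-Wasserstein distance, and $\#$ for the push-forward. Narrow continuity means continuity against bounded continuous test functions.

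If $t\mapsto\sigma(t)\in\PP(\Rd)$ is narrowly continuous, then $\nabla K\ast\sigma$ is bounded by $M$, continuous in $t$ and $L$-Lipschitz in $x$. All the characteristic flows below are therefore well defined, and jointly continuous in time and the starting point. The notion of solution used in \cite{FS} is the following one, from \cite{CCR}.

\begin{Definition}
\label{defn:sol}
A curve $f_\Eps\in C([0,\infty);\PP_1(\R^{2d}))$ is a measure solution of \eqref{eq:kinetic} if $f_\Eps(t)$ is the push-forward of $f_0$ by the time $t$ flow of
\begin{equation}
\label{eq:char}
\frac{dx}{dt}=v,\qquad\Eps\frac{dv}{dt}+v=-\nabla K\ast\rho_\Eps(t,x).
\end{equation}
\end{Definition}

Under our assumptions there is exactly one such solution for each $\Eps>0$ \cite[Theorem 3.10]{CCR}.

\paragraph{Lagrangian form.}
From now on $S=\operatorname{supp}f_0$, and $\mathbf x_0,\mathbf v_0\in\B$ are the coordinate functions $z=(x,v)\mapsto x$ and $z\mapsto v$. For $Y\in\B$ define
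\begin{equation}
\label{eq:F}
F(Y)(z)=-\int_S\nabla K\bigl(Y(z)-Y(z')\bigr)\,f_0({\rm d}z')=-\bigl(\nabla K\ast(Y\#f_0)\bigr)(Y(z)).
\end{equation}
The first expression shows that \eqref{eq:hyp} holds with $\Lambda=2L$. The constant in Proposition \ref{prop:main} becomes
\[
A=\max_{(x,v)\in S}|v+\nabla K\ast\rho_0(x)|.
\]

Let $(X_\Eps(t),V_\Eps(t))$ be the flow of \eqref{eq:char} restricted to $S$. The flow and its time derivative are jointly continuous and $S$ is compact, so this is a $C^1$ curve in $\B\times\B$. By Definition \ref{defn:sol},
\begin{equation}
\label{eq:push}
f_\Eps(t)=(X_\Eps(t),V_\Eps(t))\#f_0,\qquad\rho_\Eps(t)=X_\Eps(t)\#f_0.
\end{equation}
The second expression in \eqref{eq:F} now turns \eqref{eq:char} into \eqref{eq:second}. Hence Proposition \ref{prop:main} applies to the kinetic characteristics.

To return from maps to measures, note that for continuous $Y,Z:S\to\R^k$ the coupling $(Y,Z)\#f_0$ gives
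\begin{equation}
\label{eq:coupling}
W_1(Y\#f_0,Z\#f_0)\le\max_S|Y-Z|.
\end{equation}

\section{Convergence as $\Eps\to0$ of the measure solutions}
\label{sect:conv}

Following \cite{FS}, we call a narrowly continuous curve $\rho:[0,T)\to\PP(\Rd)$ a weak solution of \eqref{eq:aggre} with datum $\rho_0$ if, with $u=-\nabla K\ast\rho$,
\begin{equation}
\label{eq:weak}
\int_0^T\!\!\int_{\Rd}(\partial_t\psi+u\cdot\nabla\psi)\,\rho(t,{\rm d}x)\dd t+\int_{\Rd}\psi(0,x)\,\rho_0({\rm d}x)=0
\end{equation}
for all $\psi\in C^1_c([0,T);C^1_b(\Rd))$. Such a curve satisfies $\rho(0)=\rho_0$. Indeed, take $\psi=\chi(nt)\varphi(x)$ with $\chi\in C_c^1([0,1))$, $\chi(0)=1$, and let $n\to\infty$.

For uniqueness in this class we use, as \cite{FS} does, a textbook fact about the \emph{linear} continuity equation. It plays no part in the convergence.

\begin{Lemma}[{\cite[Proposition 8.1.8]{AGS}}]
\label{lem:linear}
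Let $b:[0,T)\times\Rd\to\Rd$ be bounded, continuous, and Lipschitz in $x$ uniformly in $t$, and let $\Phi^t$ be its flow. If $\sigma:[0,T)\to\PP(\Rd)$ is narrowly continuous and $\partial_t\sigma+\nabla\cdot(b\sigma)=0$ in the sense of distributions on $(0,T)\times\Rd$, then $\sigma(t)=\Phi^t\#\sigma(0)$ for all $t\in[0,T)$.
\end{Lemma}

\subsection{The macroscopic limit}

The next theorem contains \cite[Theorem 5.1]{FS}.

\begin{Theorem}[Convergence of the macroscopic densities]
\label{thm:macro}
Let $\nabla K\in W^{1,\infty}(\Rd)$, let $f_0\in\PP_1(\R^{2d})$ have compact support, and let $\rho_\Eps$ be the first marginal of the measure solution of \eqref{eq:kinetic}. There is $\rho\in C([0,\infty);\PP_1(\Rd))$ such that
\begin{equation}
\label{eq:rate}
W_1(\rho_\Eps(t),\rho(t))\le(A+M)\,\Eps\,e^{2Lt}\qquad\text{for all }\Eps>0,\ t\ge0.
\end{equation}
For every $T>0$, $\rho$ is the unique weak solution of \eqref{eq:aggre} on $[0,T)$ with datum $\rho_0$.
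\end{Theorem}

\begin{proof}
{\em Step 1: convergence.} Let $X$ solve \eqref{eq:first} and put $\rho(t)=X(t)\#f_0$. This measure has compact support, and $W_1(\rho(t),\rho(s))\le M|t-s|$ by \eqref{eq:coupling}. The bound \eqref{eq:rate} follows from \eqref{eq:push}, \eqref{eq:coupling} and \eqref{eq:estX}.

\smallskip
{\em Step 2: the equation.} With $u=-\nabla K\ast\rho$, \eqref{eq:F} says that at each label
\begin{equation}
\label{eq:limitchar}
X'=V=u(t,X).
\end{equation}
Hence $\frac{d}{dt}\psi(t,X)=(\partial_t\psi+u\cdot\nabla\psi)(t,X)$. Integrating over $(0,T)\times S$ against ${\rm d}t\otimes f_0$ gives \eqref{eq:weak}.

\smallskip
{\em Step 3: uniqueness.} Let $\sigma$ be any weak solution on $[0,T)$ with datum $\rho_0$. Let $\Phi^t$ be the flow of $-\nabla K\ast\sigma$, and set $Z(t)=\Phi^t\circ\mathbf x_0$, a $C^1$ curve in $\B$. By Lemma \ref{lem:linear}, $\sigma(t)=Z(t)\#f_0$. Then \eqref{eq:F} gives $Z'=F(Z)$, with $Z(0)=\mathbf x_0$. So $Z=X$ and $\sigma=\rho$.
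\end{proof}

\subsection{Characteristic paths and the kinetic limit}

Let $\rho$ be as in Theorem \ref{thm:macro}, and let $\mathcal T^t$ be the flow of $u=-\nabla K\ast\rho$. The following theorem contains \cite[Theorems 5.2 and 5.3]{FS}; for the time $t=0$ see Remark \ref{rmk:layer}.

\begin{Theorem}[Convergence of paths and kinetic densities]
\label{thm:paths}
Assume the hypotheses of Theorem \ref{thm:macro}, and let $\Eps>0$, $t\ge0$.

\smallskip
i) The solution $(x_\Eps,v_\Eps)$ of \eqref{eq:char} starting at any $(x_0,v_0)\in\operatorname{supp}f_0$ satisfies
\begin{align*}
|x_\Eps(t)-\mathcal T^t(x_0)|&\le(A+M)\,\Eps\,e^{2Lt},\\
|v_\Eps(t)-u(t,\mathcal T^t(x_0))|&\le Ae^{-t/\Eps}+2L(A+M)\,\Eps\,e^{2Lt}.
\end{align*}

ii) We have $\rho(t)=\mathcal T^t\#\rho_0$, and the measure $f(t,x,v)=\rho(t,x)\,\delta(v-u(t,x))$ satisfies
\begin{equation}
\label{eq:ratef}
W_1(f_\Eps(t),f(t))\le Ae^{-t/\Eps}+(1+2L)(A+M)\,\Eps\,e^{2Lt}.
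\end{equation}
In particular, $f_\Eps(t)\to f(t)$ in $W_1$ as $\Eps\to0$ for every $t>0$.
\end{Theorem}

\begin{proof}
By \eqref{eq:limitchar} and ODE uniqueness, $X(t)=\mathcal T^t\circ\mathbf x_0$ and $V(t)=u(t,\cdot)\circ X(t)$. So i) is Proposition \ref{prop:main}. The same two identities give $\rho(t)=\mathcal T^t\#\rho_0$ and
\[
(X(t),V(t))\#f_0=(\mathrm{id},u(t,\cdot))\#\rho(t)=f(t).
\]
By \eqref{eq:push} and \eqref{eq:coupling}, $W_1(f_\Eps(t),f(t))\le\norm{X_\Eps(t)-X(t)}+\norm{V_\Eps(t)-V(t)}$, and \eqref{eq:ratef} follows.
\end{proof}

\begin{rmk}
\label{rmk:layer}
The convergence of $f_\Eps(t)$ is stated in \cite[Theorem 5.3]{FS} for $t\in[0,T)$. Since $f_\Eps(0)=f_0$, it holds at $t=0$ if and only if $f_0=f(0)$, that is, $A=0$. In that case \eqref{eq:ratef} is uniform down to $t=0$. Otherwise the initial time must be excluded.
\end{rmk}

\begin{rmk}
Neither the rate nor the initial layer can be improved. For $K=0$ and $f_0=\delta_{(0,v_0)}$ we have $M=L=0$ and $A=|v_0|$, while $W_1(\rho_\Eps(t),\rho(t))=A\Eps(1-e^{-t/\Eps})$ and $|v_\Eps(t)|=Ae^{-t/\Eps}$.
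\end{rmk}

\end{document}
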